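\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, natbib, url}
\usepackage{tikz}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\vxc}{vxc}
\DeclareMathOperator{\nnc}{nnc}
\DeclareMathOperator{\mnnc}{mnnc}

\title[(Virtual) Extended Formulations, One Neuron at a Time]{From Neural Networks to (Virtual) Extended Formulations, One Neuron at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a rank-$2$ maxout neural network with $s$ units computes the optimal value of every linear objective over a polytope $P$. Hertrich and Loho proved that $P$ then has \emph{virtual extension complexity} at most $4s$, and \emph{extension complexity} at most $2s$ if the network is monotone or input-convex. We give a short, self-contained proof of both bounds. We treat the first neuron as an additional input, apply induction, and put the neuron back at the price of two inequalities. Negative weights are handled by translating two polytopes by the same vector. The argument needs no epigraphs, no polarity or linear programming duality, and no rewriting of the weights.
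\end{abstract}

\maketitle

\section{Introduction}

A \emph{maxout network} is a circuit whose gates, called \emph{units}, each return the maximum of a few linear combinations of earlier values. Such networks include those built from \emph{rectified linear units} (ReLU), and they compute continuous piecewise linear functions. A basic task in their theory is to bound from below the number of units that a given function requires.

Linear optimization supplies natural functions for this task. The \emph{support function} $f_P(c)=\max_{x\in P}c^\top x$ of a polytope $P$ records the optimal value of each objective $c$. \citet{HL} write $\nnc(P)$ for the least size of a rank-$2$ maxout network computing $f_P$, and $\mnnc(P)$ for the least size of one that is \emph{input-convex}, meaning that negative weights may only multiply inputs. They compare these numbers with the \emph{extension complexity} $\xc(P)$, the least number of inequalities in a linear program that projects onto $P$, and with the \emph{virtual extension complexity} $\vxc(P)$, its analogue for a difference of two linear programs. Their main results are
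\begin{equation}\label{eq:main}
\xc(P)\leq 2\cdot\mnnc(P)\qquad\text{and}\qquad \vxc(P)\leq 4\cdot\nnc(P)\ .
\end{equation}
These inequalities turn lower bounds for linear programs into lower bounds for networks of arbitrary depth.

\subsection{Our Contributions}

We derive both inequalities in \eqref{eq:main} from one elementary lemma. It says that substituting a maximum of $k$ linear functions for the last argument of a support function costs at most $k$ inequalities, provided that the last coordinate is nonnegative on the polytope (Lemma~\ref{lem:neuron}). An induction on the number of units then only has to secure this sign condition.

\subsubsection*{Monotone and Input-Convex Neural Networks}
The original proof of the first inequality, which is the only one we know of, has two stages. It builds an extended formulation for the epigraph of $f_P$, and then transfers it to $P$ using that extension complexity is preserved by homogenization and by polarity of cones \citep[Propositions~3.3 and~3.5]{HL}. These two invariance properties are taken from \citet{GGKPRT}. In Section~\ref{sec:monotone} we work with polytopes throughout, so no transfer is needed. The sign condition follows from evaluating a network at a single point.

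\subsubsection*{Virtual Extension Complexity}
For the second inequality, the original proof has a third stage. It modifies the weights unit by unit, passing correction terms on to later units, until the network becomes a difference of two monotone networks \citep[Proposition~4.2]{HL}. In Section~\ref{sec:virtual} we replace this stage by one observation: a difference $f_R-f_Q$ does not change when $Q$ and $R$ are translated together, so the sign condition can always be arranged. This also gives the marginally better bound $4\cdot\nnc(P)-2$.

\subsection{Further Related Work}

The step in Lemma~\ref{lem:neuron} is of a known kind. It takes the image of a polytope under an \emph{affinely generated polyhedral relation} in the sense of \citet{KP}, who chain such relations to build extended formulations for permutahedra and other polytopes. The accompanying identity of support functions is a variant of the formula for \emph{$M$-addition} of convex sets, an operation going back to Protasov; see \citet[Section~6]{GHW}. What we contribute is the induction that reduces \eqref{eq:main} to this step, including the translation that accommodates negative weights.

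For input-convex networks, the linear program that our induction ends up with is not new either (see Remark~\ref{rem:explicit}). It is dual to the epigraph program of \citet{HL}, whose ReLU version is due to \citet{AXK} and is dualized explicitly by \citet{LHP}. It also resembles the hyperflow formulations of dynamic programs by \citet{MRC}. An earlier link between monotone circuits and extension complexity appears in \citet{HY}.

Several recent papers build on \eqref{eq:main}. \citet{HKL} use it to obtain small virtual extended formulations for regular matroids. \citet{BHKL} prove that $\vxc$ can be exponentially smaller than $\xc$, and that almost all matroid base polytopes have exponential $\vxc$ and hence exponential $\nnc$. \citet{HS} show that the first inequality in \eqref{eq:main} can be exponentially far from tight.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Polytopes and Extended Formulations.}
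All polytopes are nonempty. An \emph{extended formulation} of a polytope $P$ consists of a polytope $E$, described by linear equations and inequalities, and an affine map sending $E$ onto $P$. Its \emph{size} is the number of inequalities, and $\xc(P)$ is the least possible size. Equivalently, $\xc(P)$ is the least number of facets of such a polytope $E$. Points have extension complexity $0$, and translations preserve extension complexity. Allowing unbounded $E$ cannot increase $\xc$, so our bounds hold under that convention too. With $+$ denoting Minkowski sum, $\vxc(P)$ is the minimum of $\xc(Q)+\xc(R)$ over all polytopes $Q$ and $R$ with $P+Q=R$.

\subsection*{Support Functions.}
We use two textbook facts. First, $f_{P+Q}=f_P+f_Q$. Second, $f_P$ determines $P$, because every point outside $P$ is separated from $P$ by a hyperplane.

\subsection*{Neural Networks.}
We use the bias-free model of \citet{HL}, listing the units in topological order and giving absent arcs weight zero. For $k\geq2$, a \emph{rank-$k$ maxout network} of \emph{size} $s\geq1$ with input $c\in\R^d$ is thus a recursion
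\begin{equation}\label{eq:network}
z_j=\max_{i=1,\dots,k}\Big\{c^\top a_j^i+\sum_{\ell<j}w_{\ell j}^i\,z_\ell\Big\}\qquad(j=1,\dots,s)
\end{equation}
with weights $a_j^i\in\R^d$ and $w_{\ell j}^i\in\R$. It computes the function $f(c)=z_s$. It is an \emph{input-convex neural network} (ICNN) if all $w_{\ell j}^i$ are nonnegative, and it is \emph{monotone} if all $a_j^i$ are nonnegative as well. The numbers $\nnc(P)$ and $\mnnc(P)$ are the least sizes of a rank-$2$ network and of a rank-$2$ ICNN computing $f_P$, respectively.

The \emph{first unit} computes $h(c)=\max_i c^\top a_1^i$. If $s\geq2$, we may delete it and regard $z_1$ as an additional input. We call the result the \emph{remaining network}. It has $d+1$ inputs and size $s-1$, and the function $g$ that it computes satisfies
\begin{equation}\label{eq:peel}
f(c)=g\big(c,h(c)\big)\ .
\end{equation}

\section{Lower Bounds for Monotone and Input-Convex Neural Networks}\label{sec:monotone}

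This section establishes the first inequality in \eqref{eq:main}. Monotone networks are ICNNs, so it covers both models.

\begin{theorem}[{\citealp[Theorem~3.1]{HL}}]\label{thm:mnnc}
Every polytope $P$ satisfies $\xc(P)\leq2\cdot\mnnc(P)$.
\end{theorem}

We start by determining the cost of a single unit.

\begin{lemma}\label{lem:neuron}
Let $P\subseteq\R^d\times\R_{\geq0}$ be a polytope, and let $h(c)=\max_i c^\top a^i$ with $a^1,\dots,a^k\in\R^d$. Then there is a polytope $P'\subseteq\R^d$ with
\[
f_{P'}(c)=f_P\big(c,h(c)\big)\quad\text{for all }c\in\R^d\qquad\text{and}\qquad\xc(P')\leq\xc(P)+k\ .
\]
\end{lemma}

\begin{proof}
Take an extended formulation $E$ of $P$ of size $\xc(P)$, and write its affine map as $y\mapsto(\pi(y),\tau(y))\in\R^d\times\R$. Let $P'$ be the image of
\[
E'=\Big\{(y,\lambda)\in E\times\R^k\Bigm\vert\lambda\geq0,\ \sum_i\lambda_i=\tau(y)\Big\}
\]
under $(y,\lambda)\mapsto\pi(y)+\sum_i\lambda_ia^i$. The set $E'$ is bounded and is described with $\xc(P)+k$ inequalities. Since $\tau(y)\geq0$, every $y\in E$ admits a feasible $\lambda$. For fixed $y$ and $c$, the sum $\sum_i\lambda_i\,c^\top a^i$ is largest when the whole amount $\tau(y)$ is placed on an index maximizing $c^\top a^i$. Therefore
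\[
f_{P'}(c)=\max_{y\in E}\big\{c^\top\pi(y)+h(c)\,\tau(y)\big\}=f_P\big(c,h(c)\big)\ .\qedhere
\]
\end{proof}

Next, we apply the lemma once for each unit other than the output.

\begin{proposition}\label{prop:icnn}
A rank-$k$ ICNN of size $s$ computes the support function of a polytope with extension complexity at most $ks$.
\end{proposition}

\begin{proof}
We use induction on $s$, for all $d$ at once. For $s=1$, the network computes the support function of $\conv\{a_1^1,\dots,a_1^k\}$, which is a linear image of a simplex with $k$ facets.

For $s\geq2$, write $f(c)=g(c,h(c))$ as in \eqref{eq:peel}. The remaining network is an ICNN, so $g=f_P$ for a polytope $P\subseteq\R^d\times\R$ with $\xc(P)\leq k(s-1)$. As all $w_{\ell j}^i$ are nonnegative, setting $c=0$ and $z_1=-1$ makes each of $z_2,\dots,z_s$ in turn nonpositive. Hence $f_P(0,-1)\leq0$, which says that $P\subseteq\R^d\times\R_{\geq0}$. Lemma~\ref{lem:neuron} now gives $f=f_{P'}$ with $\xc(P')\leq ks$.
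\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mnnc}]
Apply Proposition~\ref{prop:icnn} to a smallest rank-$2$ ICNN computing $f_P$. The resulting polytope has support function $f_P$, so it is $P$.
\end{proof}

The applications in \citet[Section~3]{HL} now follow as they do there. For instance, the matching polytope and the traveling salesperson polytope of the complete graph on $n$ vertices have extension complexity $2^{\Omega(n)}$ \citep{Rothvoss}. For fixed $k$, rank-$k$ ICNNs computing their support functions therefore have size $2^{\Omega(n)}$.

\section{Virtual Extension Complexity}\label{sec:virtual}

We now drop all restrictions on the weights and obtain the second inequality in \eqref{eq:main}, which is Theorem~4.1 of \citet{HL}, in a slightly sharper form.

\begin{theorem}\label{thm:nnc}
Every polytope $P$ satisfies $\vxc(P)\leq4\cdot\nnc(P)-2$.
\end{theorem}

The induction is the same as before, except that it carries two polytopes.

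\begin{proposition}\label{prop:general}
A rank-$k$ maxout network of size $s$ computes $f_R-f_Q$ for some polytopes $Q$ and $R$ with $\xc(Q)\leq k(s-1)$ and $\xc(R)\leq ks$.
\end{proposition}

\begin{proof}
For $s=1$, take $Q=\{0\}$ and $R=\conv\{a_1^1,\dots,a_1^k\}$.

For $s\geq2$, write $f(c)=g(c,h(c))$ as in \eqref{eq:peel}. By induction, $g=f_R-f_Q$ for polytopes $Q,R\subseteq\R^d\times\R$ with $\xc(Q)\leq k(s-2)$ and $\xc(R)\leq k(s-1)$. Translate both by $(0,M)$, with $M$ so large that both lie in $\R^d\times\R_{\geq0}$. This adds the same linear function to $f_Q$ and to $f_R$, so their difference is still $g$. Applying Lemma~\ref{lem:neuron} to each of the two translates gives $f=f_{R'}-f_{Q'}$ with $\xc(Q')\leq k(s-1)$ and $\xc(R')\leq ks$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nnc}]
With $k=2$ and $s=\nnc(P)$, Proposition~\ref{prop:general} gives $f_P=f_R-f_Q$ and $\xc(Q)+\xc(R)\leq4s-2$. Then $f_{P+Q}=f_R$, so $P+Q=R$.
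\end{proof}

Figure~\ref{fig:example} shows the induction step on a small example. The two remarks below are not needed for the proofs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6, font=\footnotesize]
\begin{scope}
\fill[gray!15] (-1.7,0) rectangle (2.5,2.8);
\draw[->] (-1.7,0) -- (2.5,0);
\draw[->] (0,-1.2) -- (0,2.8);
\draw[blue!70!black, very thick] (2,-1) -- (-1,1) node[above] {$R$};
\fill[red!70!black] (0,0) circle (3pt) node[below left] {$Q$};
\end{scope}
\draw[->, thick] (2.9,1) -- node[above] {translate} (4.9,1);
\begin{scope}[shift={(7,0)}]
\fill[gray!15] (-1.7,0) rectangle (2.5,2.8);
\draw[->] (-1.7,0) -- (2.5,0);
\draw[->] (0,-1.2) -- (0,2.8);
\draw[blue!70!black, very thick] (2,0) -- (-1,2);
\fill[red!70!black] (0,1) circle (3pt);
\end{scope}
\draw[->, thick] (9.9,1) -- node[above] {Lemma~\ref{lem:neuron}} (12.5,1);
\begin{scope}[shift={(14.2,0)}]
\draw[blue!70!black, very thick] (-1,2) -- (2,2) node[right] {$R'$};
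\draw[red!70!black, very thick] (0,1) -- (1,1) node[right] {$Q'$};
\draw[very thick] (-1,0) -- (1,0) node[right] {$P$};
\end{scope}
\end{tikzpicture}
\caption{The network $z_1=\max\{0,c\}$, $z_2=\max\{2c-z_1,\,z_1-c\}$ computes the support function of $P=[-1,1]$. The remaining network gives $Q=\{(0,0)\}$ and $R=\conv\{(2,-1),(-1,1)\}$. After translating by $(0,1)$, the lemma yields $Q'=[0,1]$ and $R'=[-1,2]=P+Q'$.}
\label{fig:example}
\end{figure}

\begin{remark}[mixed ranks]
If unit $j$ has its own rank $k_j$, the same proofs apply with $k_1+\dots+k_s$ in place of $ks$ and $k_1+\dots+k_{s-1}$ in place of $k(s-1)$.
\end{remark}

\begin{remark}[the linear programs]\label{rem:explicit}
Unrolling the inductions gives explicit formulations. For $b\in\R^s$, let $P(b)$ be the set of points $\sum_{i,j}\lambda_j^i\,a_j^i$ with
\[
\lambda\geq0\qquad\text{and}\qquad\sum_i\lambda_j^i=b_j+\sum_{\ell>j}\sum_i w_{j\ell}^i\,\lambda_\ell^i\quad(j=1,\dots,s)\ .
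\]
The last equation comes from the base case. For $j<s$, the $j$-th equation is the one that Lemma~\ref{lem:neuron} adds for unit $j$, and $b_j$ is the amount $M_j$ of the preceding translation. Thus Proposition~\ref{prop:icnn} produces $P(0,\dots,0,1)$, while Proposition~\ref{prop:general} produces $Q=P(M_1,\dots,M_{s-1},0)$ and $R=P(M_1,\dots,M_{s-1},1)$. The two programs differ in a single entry of the right-hand side.
\end{remark}

\section{Conclusions}

Both bounds of Hertrich and Loho come down to the cost of one substitution into a support function. The two cases differ only in how the sign condition of Lemma~\ref{lem:neuron} is met: it is automatic for input-convex networks, and in general it is obtained by a translation, which requires a second polytope.

A line segment shows that the factor $2$ in Theorem~\ref{thm:mnnc} cannot be lowered. In Theorem~\ref{thm:nnc}, we pay for each hidden unit twice, once in $Q$ and once in $R$, and we do not know whether this is necessary.

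\begin{question}
Is there a constant $\gamma<4$ such that $\vxc(P)\leq\gamma\cdot\nnc(P)$ for all polytopes~$P$?
\end{question}

\end{document}
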